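# Hyperbolic planes in hyperbolic groups: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonk and Kleiner proved that the hyperbolic plane embeds quasi-isometrically in every hyperbolic group that is not virtually free. The known proofs rest on the cut point theorem of Bowditch, Levitt and Swarup, and through it on the Rips machine. We give a proof that, after the usual reduction to one-ended groups, uses only textbook properties of hyperbolic groups. The main new ingredient is a short proof of the cut point theorem by a parity argument.

## 1. Introduction

**Theorem 1** (Bonk–Kleiner [BK]). *The hyperbolic plane $\mathbb H^2$ admits a quasi-isometric embedding into a hyperbolic group $G$ if and only if $G$ is not virtually free.*

**Previous proofs.** After reducing to a one-ended group, the proof in [BK] has three stages.

1. The boundary $\partial G$ has no cut point. This deep theorem is quoted. Its proof combines Bowditch's dendrite construction [Bo], Levitt's theorem on non-nesting actions [Le], the Rips machine [BF2], and Swarup's argument [Sw] using accessibility over two-ended subgroups [BF1].
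2. The boundary is linearly connected, by a Gromov–Hausdorff limit argument.
3. Theorems of Assouad and Tukia [T2] give a quasi-arc in $\partial G$. An extension theorem for quasisymmetric maps turns it into a half-plane in $G$.

Mackay [Ma] gave a shorter construction of the quasi-arc, and Hruska and Ruane [HR] gave an elementary treatment of stage 2, following Bestvina and Mess [BM]. The simplest proof I know of is the combination in [HR, Theorem 5.6]. It still quotes the cut point theorem, the quasi-arc theorem (with the parametrization theorem of [TV]), and the extension theorem of [BS].

**What is new.** The proof below quotes none of these results.

- Section 3 proves the cut point theorem directly. From a cut point we construct finitely many edges that separate the Cayley graph into two infinite parts. No $\mathbb R$-trees, transverse measures or group splittings are used. To my knowledge this argument is new.
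- Section 4 constructs the plane by matching small connected subsets of $\partial G$ with subintervals of $[0,1]$ and comparing two distance formulas. It uses no quasisymmetric maps and no limits of spaces. It depends on Section 3 only through the statement of Theorem 2.

The text is longer than [BK] because it includes everything that replaces the results quoted there.

**Borrowed ideas.** Ordering cut points comes from [Bo]. Nested sets and their coboundaries are in the spirit of Dunwoody's work [Du]. The finite-order argument in Lemma 5 is a form of the non-nesting property in [Bo, Le]. Lemma 7 is from [BK], and its proof adapts the compactness arguments of [BM, BK]. Lemma 8 is Mackay's, with a shorter proof. Erasing loops scale by scale follows [T2, Ma], and the subdivision of intervals is in the spirit of [TV].

## 2. Reduction and standard facts

A quasi-isometric embedding $\mathbb H^2\to G$ induces a topological embedding of a circle in $\partial G$. A virtually free group has totally disconnected boundary, so it admits no such embedding.

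For the converse we make the same reduction as [BK]. By Stallings' theorem and Dunwoody's accessibility theorem [Du], a hyperbolic group is the fundamental group of a finite graph of groups with finite edge groups and with finite or one-ended vertex groups. The vertex groups are hyperbolic and quasi-isometrically embedded. If they are all finite, the group is virtually free. (See [HR, Proposition 4.4] and [SW, Theorem 7.3].) So **from now on $G$ is a one-ended hyperbolic group.**

Let $X$ be the 2-skeleton of a simply connected Rips complex of $G$. Its vertex set is $G$, its 1-skeleton is a Cayley graph with metric $d_X$, and it has finitely many $G$-orbits of triangles. Put $M=\partial G$. We use the following standard facts; see [GH, Chapters 2, 7, 8] and [T1].

**(F1)** The space $G\cup M$ is a metrizable compactification of $G$. The boundary $M$ is connected and infinite, and any two of its points are joined by a geodesic line. Sequences at bounded distance from each other have the same limits in $M$. If $g_n,h_n\to a\in M$, then the geodesics $[g_n,h_n]$ converge to $a$.

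**(F2)** If $g_n\to a\in M$ and $g_n^{-1}\to b\in M$, then $g_nu\to a$ uniformly for $u$ in compact subsets of $M\setminus\{b\}$.

**(F3)** Torsion subgroups of $G$ are finite. If the stabilizer of $\xi\in M$ is infinite, it has a finite-index subgroup $\langle h\rangle$ with $h^n\to\xi$ and $h^{-n}\to\xi'\ne\xi$ as $n\to+\infty$.

**(F4)** Let $(\cdot|\cdot)$ be the Gromov product based at $1$. There are $\kappa>0$ and a metric $d$ on $M$, of diameter $1$, with $d(a,b)\asymp e^{-\kappa(a|b)}$. The vertices at distances $i,j$ from $1$ on rays to $a,b\in M$ are at distance $i+j-2\min\{i,j,(a|b)\}+O(1)$ from each other.

## 3. There is no cut point

**Theorem 2** (Bowditch, Levitt, Swarup). *For every $\xi\in M$, the set $M\setminus\{\xi\}$ is connected.*

We add sets modulo 2. For $A\subset G$, let $\delta A$ be the set of edges with exactly one endpoint in $A$. For a set $P$ of edges, let $\delta P$ be the set of triangles with an odd number of sides in $P$. Call $P$ a *cocycle* if $\delta P=\emptyset$.

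Since $X$ is simply connected, the cocycles are exactly the sets $\delta A$. Since $G$ is one-ended, $\delta A$ is finite only if $A$ or its complement is finite. Hence:

$$\text{a finite cocycle contains an even number of edges of any geodesic line.}\tag{1}$$

Suppose that $M\setminus\{\xi\}$ has a nonempty proper subset $V$ that is clopen (closed and open) in $M\setminus\{\xi\}$. We will contradict (1).

The idea is that the translates of $V$ define walls in $X$, and the edges crossing two parallel walls form a finite set. When the walls are close together, the coboundary of this set breaks into pieces of bounded size. The cut points between the two walls let us cancel each piece separately, which leaves a finite cocycle.

### 3.1. Halfspaces

Let $\Gamma$ be the stabilizer of $\xi$. We first arrange that *the $\Gamma$-translates of $V$ are equal or disjoint, and $V$ has finite stabilizer.*

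If $\Gamma$ is infinite, take $h,\xi'$ as in (F3). Passing to the complement in $M\setminus\{\xi\}$ if necessary, assume $\xi'\notin V$. By (F2), the sets $h^nV$ shrink to $\xi$. So $V\setminus\bigcup_{n\ge1}h^nV$ is clopen in $M\setminus\{\xi\}$. It is nonempty, since each point of $V$ lies in $h^nV$ for a largest $n$. Its $\langle h\rangle$-translates are disjoint. Replace $V$ by this set.

Now, whether or not $\Gamma$ is finite, there is a bound on the size of a set $E\subset\Gamma$ with $\bigcap_{\gamma\in E}\gamma V\neq\emptyset$. Take $E$ of maximal size and replace $V$ by this intersection. If $\gamma\in\Gamma$ and $\gamma V$ meets $V$, maximality gives $\gamma E=E$, and so $\gamma V=V$. Only finitely many $\gamma$ satisfy $\gamma E=E$. Finally, since $M$ is connected, the frontier of $V$ is $\{\xi\}$, so the stabilizer of $V$ lies in $\Gamma$.

A *halfspace* is a translate of $V$ or of $V^c=M\setminus V$. Each halfspace $H$ has infinite interior and a single frontier point $p_H$. Its closure $\overline H=H\cup\{p_H\}$ is connected, since a clopen subset of $\overline H$ missing $p_H$ is clopen in $M$.

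Any two halfspaces $H,K$ are *nested*: one of $H,H^c$ is disjoint from one of $K,K^c$. For $p_H=p_K$ we have just arranged this. Otherwise, pass to complements so that $p_K\notin H$ and $p_H\notin K$. The connected set $\overline H$ then misses the frontier of $K$ and is not contained in $K$, so it misses $K$.

Associate to $H$ the set of vertices
$$H^*=\{g\in G:\ H\supset gV\ \text{ or }\ H\supsetneq gV^c\}.$$
The map $H\mapsto H^*$ is equivariant and preserves inclusions. Nestedness gives $(H^c)^*=G\setminus H^*$. Moreover,

$$\text{every limit point of }H^*\text{ in }M\text{ lies in }\overline H.\tag{2}$$

Indeed, let $g_n\in H^*$ tend to $a\in M$. Pass to a subsequence so that $g_n^{-1}\to b$ and $g_nW\subset H$ for a fixed $W\in\{V,V^c\}$. For $u\in W\setminus\{b\}$, the points $g_nu\in H$ tend to $a$.

Applying (2) to $H^c$ shows that $H^*$ contains all vertices sufficiently near any interior point of $H$.

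By nestedness, for any vertices $x,y$ the family
$$C(x,y)=\{H:\ x\in H^*,\ y\notin H^*\}$$
is a *chain*, meaning that it is totally ordered by inclusion. For halfspaces $S\subset T$, the *interval* $[S,T]$ is the set of halfspaces $H$ with $S\subset H\subset T$. It lies in $C(x,y)$ whenever $x\in S^*$ and $y\notin T^*$, so it is also a chain.

**Lemma 3.** *Suppose $[S,T]$ has at least three members. Then:*

*(a) $\overline S\cap\overline{T^c}=\emptyset$.*

*(b) For each $R$, there are only finitely many pairs $x\in S^*$, $y\notin T^*$ with $d_X(x,y)\le R$.*

*(c) Only finitely many $g\in G$ carry $[S,T]$ into any given interval.*

*Proof.* A point of $\overline S\cap\overline{T^c}$ would be the frontier point of every member of $[S,T]$. Among three halfspaces with the same frontier point, two are disjoint or have disjoint complements. This cannot happen in a chain, which proves (a).

Part (b) follows from (a), (2) and compactness. For (c), choose $x,y$ so that the given interval lies in $C(x,y)$, and apply (b) to the pairs $(g^{-1}x,g^{-1}y)$. ∎

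### 3.2. A height function

**Lemma 4.** *There are an interval $I=[S,T]$ and a nondecreasing surjection $\rho:I\to\mathbb Q\cap[0,1]$ whose fibres have at most two members.*

*Proof.* Both $V^*$ and its complement are infinite, so $\delta V^*$ is infinite. There are finitely many orbits of edges and $V$ has finite stabilizer, so $C(x,y)$ is infinite for some edge $xy$. Each member of $C(x,y)$ contains $xV$ or $xV^c$ and is contained in $yV$ or $yV^c$. Hence some interval $I_0=[S_0,T_0]$ is infinite. Let $\ell$ be a geodesic line from an interior point of $S_0$ to an interior point of $T_0^c$.

Call an interval with exactly three members a *triple*. We claim that $I_0$ contains only finitely many triples. Say that a vertex *splits* the triple $[S',T']$ if it lies in $T'^*\setminus S'^*$. A vertex splits at most two triples in any one chain. Only finitely many vertices of $\ell$ lie in $T_0^*\setminus S_0^*$, so it suffices to count the triples in $I_0$ that no vertex of $\ell$ splits.

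For such a triple, the edges from $S'^*$ to $G\setminus T'^*$ form a finite set, by Lemma 3(b). This set contains an odd number of edges of $\ell$, so by (1) it is not a cocycle. Thus some triangle has exactly one side $xy$ in it, say with $x\in S'^*$. The triple lies in $C(x,y)$ and is split by the third vertex. Since there are finitely many orbits of triangles, these triples lie in finitely many orbits. Lemma 3(c) now proves the claim.

The infinite chain $I_0$ contains infinitely many disjoint intervals with at least three members each. One of them, $I$, contains no triple. Identifying consecutive members of $I$ gives a countable dense order with two distinct endpoints, and each class has at most two members. By Cantor's theorem this order is isomorphic to $\mathbb Q\cap[0,1]$. ∎

Keep the line $\ell$ from this proof. Write $I[s,t)=\rho^{-1}([s,t))$, and similarly for other real intervals. Each vertex $x$ has a unique *height* $f(x)\in[0,1]$ such that, for $H\in I$,
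$$\rho(H)>f(x)\ \Rightarrow\ x\in H^*,\qquad \rho(H)<f(x)\ \Rightarrow\ x\notin H^*.$$
We have $f=0$ near one endpoint of $\ell$ in $G\cup M$, and $f=1$ near the other.

For $0<s\le t<1$, put
$$P[s,t]=\{\text{edges }xy:\ f(x)<s,\ t<f(y)\},\qquad D[s,t]=\delta P[s,t].$$
Thus $D[s,t]$ consists of the triangles $(x,z,y)$ with
$$f(x)<s\le f(z)\le t<f(y).$$
We regard these triangles as ordered triples, listed in this order. If $s<t$, then $P[s,t]$ and $D[s,t]$ are finite by Lemma 3(b).

Write $P_m=P[m,m]$ and $D_m=D[m,m]$. The sets $D_m$ are pairwise disjoint. The whole setup has a symmetry that replaces halfspaces by their complements and $f$ by $1-f$.

**Lemma 5.**

*(a) Up to translation there are only finitely many sets $D_m$.*

*(b) Each $D_m$ is finite.*

*(c) There is $\varepsilon>0$ such that, if $s,t\in(0,1)\setminus f(G)$ and $0<t-s<\varepsilon$, then $D[s,t]=\sum_{m\in\Sigma}D_m$ for some finite set $\Sigma\subset(s,t)$.*

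*Proof.* The point is that a single triangle of $D_m$ determines all of $D_m$.

For an ordered triangle $\Delta=(x,z,y)$, consider the chain $C(x,z)\cap C(x,y)$. Let $L(\Delta)$ be the set of its members that have infinitely many members of this chain above them. Clearly $L(g\Delta)=gL(\Delta)$. We claim:

$$\text{if }\Delta\in D_m\text{ and }f(x)<s<m,\text{ then }I[s,m)\text{ is a final segment of }L(\Delta).\tag{3}$$

The set $I[s,m)$ lies in the chain and has no largest member, so it lies in $L(\Delta)$. Let $K$ be a member of the chain above some member of $I[s,m)$. Every $H\in I$ with $m<\rho(H)<f(y)$ belongs to $C(x,y)$, so it is comparable with $K$. Since $z\in H^*\setminus K^*$, we get $K\subset H$. Hence $K\in I[s,m]$. As $\rho^{-1}(m)$ is finite, (3) follows.

(a) By (3), $\{f<m\}=\bigcup_{H\in L(\Delta)}H^*$ for every $\Delta\in D_m$. So if $\Delta\in D_m$ and $g\Delta\in D_{m'}$, then $g\{f<m\}=\{f<m'\}$. By symmetry $g\{f>m\}=\{f>m'\}$, and therefore $gD_m=D_{m'}$. There are finitely many orbits of ordered triangles, so (a) follows. It also follows that the stabilizer of $D_m$ has finitely many orbits in $D_m$.

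(b) Let $\Delta\in D_m$, and let $g$ stabilize $D_m$. For $s<m$ close to $m$, both $J=I[s,m)$ and $gJ$ are final segments of $L(g\Delta)$. So $gJ\subset J$ or $g^{-1}J\subset J$. Thus all positive powers of $g$, or all negative powers, carry $J$ into $I$. By Lemma 3(c), $g$ has finite order. By (F3) the stabilizer is finite, and hence so is $D_m$.

(c) Choose finitely many representatives $D_{m_i}$ as in (a). By (b) there are $s_i<m_i<t_i$ with $D_{m_i}\subset D[s_i,t_i]$. By Lemma 3(c), only finitely many translates of the infinite chains $I[s_i,m_i)$ and $I(m_i,t_i]$ lie in $I$. Let $\varepsilon>0$ be the least diameter of their images under $\rho$.

Let $s,t$ be as in the statement and let $\Delta\in D[s,t]$. Then $\Delta\in D_m$ for some $m\in(s,t)$. We must show that $D_m\subset D[s,t]$.

Write $D_m=gD_{m_i}$ and $J=gI[s_i,m_i)$. By (3), $J$ is a final segment of $L(\Delta')$ for *every* $\Delta'\in D_m$. In particular, $J$ and $I[s,m)$ are both final segments of $L(\Delta)$. The choice of $\varepsilon$ excludes $J\subset I[s,m)$, so $I[s,m)\subset J$.

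Consequently, for every $(x',z',y')\in D_m$, we have $x'\in H^*$ for all $H\in I[s,m)$. This gives $f(x')\le s$, and so $f(x')<s$. By symmetry $f(y')>t$. ∎

### 3.3. Cancelling the pieces

**Lemma 6.** *In Lemma 5(c), each $D_m$ with $m\in\Sigma$ is the coboundary of a finite set of edges.*

*Proof.* The set $P[s,t]+\sum_{m\in\Sigma}P_m$ is a cocycle, so it equals $\delta A$ for some $A\subset G$. Take a rational $r\in(0,1)\setminus\Sigma$ and a halfspace $H\in I$ with $\rho(H)=r$.

If $m<r$, choose $K\in I$ with $m<\rho(K)<r$. Every edge of $P_m$ has an endpoint in $K^*$. By (2) and Lemma 3(a), $P_m$ accumulates only in the interior of $H$. Symmetrically, if $m>r$, then $P_m$ accumulates only in the interior of $H^c$.

As $P[s,t]$ is finite, $\delta A$ does not accumulate at $p_H$. By the last assertion of (F1), $A$ contains either all or none of the vertices near $p_H$. Replacing $A$ by its complement if necessary, assume it contains none. Put
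$$B=\delta(A\cap H^*)+\sum_{m\in\Sigma,\ m<r}P_m .$$
Near an interior point of $H$, both summands agree with $\delta A$. Near $p_H$, and near an interior point of $H^c$, both are empty. So $B$ accumulates nowhere in $M$, and it is finite.

We have $\delta B=\sum_{m\in\Sigma,\,m<r}D_m$. Adding the sets $B$ obtained from values of $r$ just below and just above a given $m\in\Sigma$ proves the lemma. ∎

*Proof of Theorem 2.* By Lemma 5(a), there is $R$ with the following property. Whenever a nonempty $D_m$ is the coboundary of a finite set of edges, it is the coboundary of a finite set $B_m$ lying within distance $R$ of a vertex of height $m$.

The function $f$ takes only finitely many values on the $R$-neighbourhood of $\ell$. Since $f(G)$ is countable, we can choose $s,t$ as in Lemma 5(c) with $[s,t]$ containing none of these values. Discard from $\Sigma$ any $m$ with $D_m$ empty. By Lemma 6,
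$$P[s,t]+\sum_{m\in\Sigma}B_m$$
is defined and is a finite cocycle.

No $B_m$ in this sum meets $\ell$. Along $\ell$ the height goes from $0$ to $1$ without taking a value in $[s,t]$, so $P[s,t]$ contains an odd number of edges of $\ell$. This contradicts (1). ∎

## 4. Constructing the plane

For $a\in M$ and $0<r\le1$, let $v(a,r)$ be the vertex at distance $\lfloor\kappa^{-1}\log(1/r)\rfloor$ from $1$ on a chosen ray to $a$. By (F4),

$$\kappa\, d_X\big(v(a,r),v(b,s)\big)=\log\frac{(d(a,b)+r+s)^2}{rs}+O(1).\tag{4}$$

The upper half-plane satisfies the same formula:

$$d_{\mathbb H^2}\big((a,r),(b,s)\big)=\log\frac{(|a-b|+r+s)^2}{rs}+O(1).\tag{5}$$

This follows from the identity $2\cosh d_{\mathbb H^2}=((a-b)^2+r^2+s^2)/(rs)$.

Formula (4) gives a packing bound: *an $r$-separated subset of a ball of radius $Cr$ in $M$ has at most $N(C)$ points.* Indeed, for a small fixed $c>0$, the corresponding vertices $v(a,cr)$ are distinct, and their mutual distances are bounded in terms of $C$.

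### 4.1. Tiles

A *continuum* is a compact connected set.

**Lemma 7.** *There is $\Lambda\ge1$ such that any $x,y\in M$ lie in a continuum of diameter at most $\Lambda d(x,y)$.*

*Proof.* We claim that, for some $n$, one can go from any $x$ to any $y$ in at most $n$ steps of length at most $d(x,y)/2$.

If not, choose $x_k\neq y_k$ for which $k$ steps do not suffice. Put $r_k=d(x_k,y_k)$ and $g_k=v(x_k,r_k)$. Pass to a subsequence so that
$$g_k^{-1}x_k\to a,\qquad g_k^{-1}y_k\to b,\qquad g_k^{-1}\to o\in G\cup M.$$
The vertex $g_k$ is uniformly close to rays from $1$ to $x_k$ and to $y_k$. So $(g_k^{-1}x_k|g_k^{-1})$ and $(g_k^{-1}y_k|g_k^{-1})$ are bounded, and $a,b\ne o$.

For $u,w\in M$, the definition of the Gromov product gives
$$(g_ku|g_kw)=d_X(1,g_k)+(u|w)-(u|g_k^{-1})-(w|g_k^{-1})+O(1).$$
Near any point of $M\setminus\{o\}$, the last two products are uniformly bounded for large $k$, so $d(g_ku,g_kw)\lesssim r_k\,d(u,w)$ there. Each such point therefore has an open neighbourhood $O$ with $\operatorname{diam}(g_kO)\le r_k/2$ for all large $k$.

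By Theorem 2, $M\setminus\{o\}$ is connected. So a finite sequence of these neighbourhoods, each meeting the next, leads from $a$ to $b$. For large $k$, applying $g_k$ joins $x_k$ to $y_k$ in a bounded number of steps of length at most $r_k/2$. This contradiction proves the claim.

Now apply the claim to $x,y$, then to each resulting step, and so on. The points added at stage $j$ lie within $n2^{-j}d(x,y)$ of those from stage $j-1$, so all the points lie within $n\,d(x,y)$ of $x$. Their closure is compact, and any two of its points can be joined within it by arbitrarily small steps. Hence it is connected. ∎

**Lemma 8.** *There are $C\ge1$ and $0<\eta\le1$ with the following property. For each $0<r\le1$, the space $M$ has a finite cover by continua $K_x\ni x$ of diameter at most $Cr$, indexed by an $r$-separated set, such that any two either meet or are at distance at least $\eta r$.*

*Proof.* Take a maximal $r$-separated set. For each of its points $x$, start with the component $K_x$ of $x$ in the closed ball $\overline B(x,\Lambda r)$. These sets cover $M$ by Lemma 7.

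Put $N=N(2\Lambda+3)$ and $\eta=1/(\Lambda N)$. As long as there are disjoint sets $K_x,K_y$ at distance less than $\eta r$, enlarge $K_x$ by a continuum of diameter at most $r/N$ that meets both.

No pair is treated twice, so the process stops. As long as no set has been enlarged more than $N$ times, each $K_x$ lies in $\overline B(x,(\Lambda+1)r)$. Every partner $y$ of $x$, including the next one, then lies in $\overline B(x,(2\Lambda+3)r)$. There are at most $N$ such points, so no set is ever enlarged more than $N$ times. Take $C=2\Lambda+2$. ∎

Put $\lambda=\eta/(10C)$. For each $n\ge1$, fix such a cover with $r=\lambda^n$, and call its members the *tiles of level $n$*. Disjoint tiles of level $n$ are at least $\eta\lambda^n$ apart, whereas tiles of level $n+1$ have diameter at most $\eta\lambda^n/10$.

### 4.2. Rows of tiles and rows of intervals

A *row* is a finite sequence of tiles of one level in which consecutive terms meet and other pairs of terms are disjoint. We choose one row at each level.

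The intersection graph of the tiles of level $1$ is connected. It is not complete, because these tiles have diameter at most $1/10$. So there is a row of level $1$ with three terms.

Suppose the row $K_1,\dots,K_k$ of level $n$ has been chosen. Since $K_i$ is connected, the tiles of level $n+1$ meeting $K_i$ have a connected intersection graph. Since $K_i$ meets $K_{i+1}$, there is a sequence of tiles of level $n+1$, each meeting the next, that consists of $k$ successive nonempty blocks, where the tiles of the $i$th block meet $K_i$. Call $K_i$ the *parent* of the terms in that block.

Take a shortest subsequence with the same first and last terms in which each term still meets the next. This is our row of level $n+1$. Its terms are the *children* of their parents. We note three properties.

- **Every $K_i$ has a child.** The parents of consecutive terms are less than $\eta\lambda^n$ apart, so they are equal or consecutive.
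- **If $1<i<k$, then $K_i$ has at least three children.** Otherwise at most four tiles of level $n+1$ would connect $K_{i-1}$ to $K_{i+1}$, which are at least $\eta\lambda^n$ apart.
- **The number of children is at most a constant $N_1$.** This follows from the packing bound, since the terms of the row are distinct tiles.

Call the middle term of the first row, and all its descendants, *cells*. Each cell has between $3$ and $N_1$ children. Two cells are *adjacent* if they are consecutive in a row. We count a cell among its own ancestors and descendants.

Assign to each cell $K$ a closed interval $J_K$, starting with $[0,1]$ at level $1$. Divide $J_K$ among the children of $K$, in order: the first and last children receive the outer thirds, and the others share the middle third equally.

The lengths of the intervals of adjacent cells have ratio at most $N_1$. This is clear for siblings. For adjacent cells with different parents, the ratio equals that of the parents, so it follows by induction.

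### 4.3. Comparing distances

For a cell $K$ of level $n$, choose $a_K\in K$ and $t_K\in J_K$, and put
$$p_K=(t_K,|J_K|)\in\mathbb H^2,\qquad q_K=v(a_K,\lambda^n)\in G.$$

**Lemma 9.** *The distances $d_{\mathbb H^2}(p_K,p_{K'})$ and $d_X(q_K,q_{K'})$ agree up to uniform multiplicative and additive constants.*

*Proof.* Let $(z_K,s_K)$ denote either $(t_K,|J_K|)$ or $(a_K,\lambda^n)$, and let $d$ denote the metric of $\mathbb R$ or of $M$ accordingly. In both cases the following hold, with uniform constants.

(i) If $K'$ is a child of $K$ or is adjacent to $K$, then $s_{K'}\asymp s_K$ and $d(z_K,z_{K'})\lesssim s_K$. For a child, $s_{K'}\le s_K/3$.

(ii) If $K,K'$ are distinct nonadjacent cells of the same level, with descendants $E,E'$, then $d(z_E,z_{E'})\gtrsim s_K$.

Property (i) is immediate from the construction. For intervals, (ii) holds because the interval of a cell adjacent to $K$ lies between $J_K$ and $J_{K'}$. For tiles of level $n$, it holds because $K$ and $K'$ are at least $\eta\lambda^n$ apart, while their descendants stay within $\sum_{j\ge n}\eta\lambda^j/10\le\eta\lambda^n/5$ of them.

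Now let $K,K'$ be any cells, of levels $n,n'$. Let $k\le\min\{n,n'\}$ be the last level at which their ancestors are equal or adjacent. Let $s=s_A$, where $A$ is the ancestor of $K$ at level $k$. Then
$$d(z_K,z_{K'})+s_K+s_{K'}\asymp s.$$
The upper bound follows from (i) by summing geometric series. If $k=\min\{n,n'\}$, the lower bound holds because $s_K\asymp s$ or $s_{K'}\asymp s$. Otherwise it follows from (ii), applied to the ancestors at level $k+1$.

By (4) and (5), the relevant distance, $d_{\mathbb H^2}(p_K,p_{K'})$ or $\kappa\,d_X(q_K,q_{K'})$, equals
$$\log(s/s_K)+\log(s/s_{K'})+O(1).$$
By (i), this agrees with $(n-k)+(n'-k)$ up to uniform multiplicative and additive constants. That number is the same in both cases. ∎

*Proof of Theorem 1.* Let $Q=[0,1]\times(0,1]\subset\mathbb H^2$. Given $(t,h)\in Q$, follow a nested sequence of intervals $J_K$ containing $t$ until $|J_K|\le h$ for the first time. Then $|J_K|\asymp h$, so by (5) the point $(t,h)$ is uniformly close to $p_K$. By Lemma 9, sending $(t,h)$ to $q_K$ defines a quasi-isometric embedding $Q\to G$.

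The set $Q$ contains hyperbolic balls of every radius. Fix $o\in\mathbb H^2$. Composing with isometries of $\mathbb H^2$ and translations of $G$, we obtain quasi-isometric embeddings $F_n:B(o,n)\to G$ with uniform constants and $F_n(o)=1$.

For each $p\in\mathbb H^2$, the values $F_n(p)$ lie in a finite set. The pointwise limit of the $F_n$ along a nonprincipal ultrafilter therefore exists. It satisfies the same inequalities, so it is a quasi-isometric embedding $\mathbb H^2\to G$. ∎

## References

[BF1] M. Bestvina and M. Feighn, *Bounding the complexity of simplicial group actions on trees*, Invent. Math. 103 (1991), 449–469.

[BF2] M. Bestvina and M. Feighn, *Stable actions of groups on real trees*, Invent. Math. 121 (1995), 287–321.

[BM] M. Bestvina and G. Mess, *The boundary of negatively curved groups*, J. Amer. Math. Soc. 4 (1991), 469–481.

[BK] M. Bonk and B. Kleiner, *Quasi-hyperbolic planes in hyperbolic groups*, Proc. Amer. Math. Soc. 133 (2005), 2491–2494; arXiv:math/0301267.

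[BS] M. Bonk and O. Schramm, *Embeddings of Gromov hyperbolic spaces*, Geom. Funct. Anal. 10 (2000), 266–306.

[Bo] B. H. Bowditch, *Treelike structures arising from continua and convergence groups*, Mem. Amer. Math. Soc. 139 (1999).

[Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985), 449–457.

[GH] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Progr. Math. 83, Birkhäuser, 1990.

[HR] G. C. Hruska and K. Ruane, *Hyperbolic groups and local connectivity*, in Topology at infinity of discrete groups, Contemp. Math. 812 (2025), 283–296; arXiv:2308.14964.

[Le] G. Levitt, *Non-nesting actions on real trees*, Bull. London Math. Soc. 30 (1998), 46–54.

[Ma] J. M. Mackay, *Existence of quasi-arcs*, Proc. Amer. Math. Soc. 136 (2008), 3975–3981; arXiv:0708.0824.

[SW] P. Scott and C. T. C. Wall, *Topological methods in group theory*, in Homological group theory, London Math. Soc. Lecture Note Ser. 36 (1979), 137–203.

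[Sw] G. A. Swarup, *On the cut point conjecture*, Electron. Res. Announc. Amer. Math. Soc. 2 (1996), 98–100.

[T1] P. Tukia, *Convergence groups and Gromov's metric hyperbolic spaces*, New Zealand J. Math. 23 (1994), 157–187.

[T2] P. Tukia, *Spaces and arcs of bounded turning*, Michigan Math. J. 43 (1996), 559–584.

[TV] P. Tukia and J. Väisälä, *Quasisymmetric embeddings of metric spaces*, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 97–114.
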